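\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand\NN{{\mathbb N}}
\newcommand\CC{{\mathbb C}}
\newcommand\codim{\operatorname{codim}}

\begin{document}

\title[The sharp B\'ezout exponent]{The sharp B\'ezout exponent for linear partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolchin asked for a bound on the typical dimension of a system of partial differential equations in terms of its orders. We solve this problem for linear systems, up to a factor depending only on the codimension $\tau$: if the orders add up to $e$, the largest typical dimension grows as $e^{2^{\tau-1}}$. The extremal systems have an analogue in embedded lattices of cellular binomial ideals.
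\end{abstract}
\maketitle

\section{Introduction}

The \emph{holonomic rank} of a system of homogeneous linear partial differential equations with rational function coefficients is the dimension of its space of holomorphic solutions near a generic point. A system with constant coefficients in one unknown function of $m$ variables is a polynomial ideal. If its equations have order at most $d$, then by B\'ezout's theorem its rank is infinite or at most $d^m$. Systems of infinite rank are measured by two invariants due to Kolchin. Roughly, a system has \emph{codimension} $\tau$ and \emph{typical dimension} $a$ if its general solution depends on $a$ arbitrary functions of $m-\tau$ variables. When $\tau=m$, the typical dimension is the rank.

Kolchin posed the problem of bounding $a$ in terms of the orders $e_1,\dots,e_n$ of the system in its $n$ unknowns; see \cite{K1} and \cite[IV.17]{K2}. He proved that $a\le e_1+\dots+e_n$ when $\tau=1$, and conjectured a bound of degree $\tau$ in general. The formula he proposed is false (see \cite{KLMP}), although Kondratieva \cite{Ko1} showed that a quadratic bound does hold for linear systems of codimension two. For $r$ linear equations of order at most $d$, Grigoriev \cite{G} proved the \emph{weak B\'ezout inequality}
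\[
a\le n\,\big(4m^2d\min\{n,r\}\big)^{2\tau\cdot4^{\tau-1}}.
\]
Later, Kondratieva \cite{Ko2} obtained the exponent $2^{\tau-1}$ for graded ideals, and Le\'on S\'anchez \cite{L} gave a computable bound for nonlinear systems. To our knowledge, it has remained open whether the exponent has to grow exponentially with $\tau$. The ideals of Mayr and Meyer \cite{MM} do not decide this: their Gr\"obner bases are huge, but they obey B\'ezout's theorem.

This article determines the exponent for linear systems. Our first main result, Theorem~\ref{thm:lower}, gives systems with any prescribed orders whose typical dimension is at least a constant times $e^{2^{\tau-1}}$. Here $e=e_1+\dots+e_n$, and the constant depends only on $\tau$. Thus B\'ezout's inequality fails in order of magnitude as soon as $\tau\ge3$.

Our second main result, Theorem~\ref{thm:second}, shows that the rank can be doubly exponential in $m$ even for second order equations in one unknown.

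Our last main result, Theorem~\ref{thm:upper}, is the matching bound $a\le(2e)^{2^{\tau-1}}$. It holds over every differential field, and does not depend on the number of variables or of equations.

The lower bounds have a parallel in the description by Eser and Matusevich \cite{EM} of the embedded part of a cellular binomial ideal. That part is carried by \emph{witness monomials}, at which extra lattice relations hold, and these relations are found by composing binomials along paths in a graph. They can be far longer than the generators of the ideal, but they do not contribute to its degree. With variable coefficients, one can discard everything except the witnesses, and then repeat the construction.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes notation, works out the binomial analogue, and states the bounds precisely. Section~\ref{sec:paths} gives a device that squares the order of a derivative. The lower bounds are proved in Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:upper}. Section~\ref{sec:nonlinear} draws consequences for nonlinear equations.

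\section{Preliminaries}\label{sec:prelim}

We take $0\in\NN$. Let $K$ be a field with commuting derivations $\partial_1,\dots,\partial_m$, and let $R=K[\partial_1,\dots,\partial_m]$ be its ring of differential operators. Write $R_s$ for the operators of order at most $s$, with $R_s=0$ for $s<0$. Modules and vector spaces are left modules and left vector spaces.

A \emph{linear system} in $n$ unknowns is a list $g_1,\dots,g_r\in R^n$. It has \emph{orders at most} $(e_1,\dots,e_n)$ if the $j$th entry of every $g_k$ lies in $R_{e_j}$. Its module is $M=R^n/\sum_k Rg_k$, and its solutions in an $R$-module $V$ are the elements of $\operatorname{Hom}_R(M,V)$.

\begin{definition}
Suppose that $M\neq0$. For large $s$, the $K$-dimension of the image of $(R_s)^n$ in $M$ is a polynomial in $s$, the \emph{Kolchin polynomial} \cite{K2,KLMP}. If its leading term is $as^{m-\tau}/(m-\tau)!$, the system has \emph{codimension} $\tau$ and \emph{typical dimension} $a$.
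\end{definition}

The filtrations of $M$ defined by two finite generating sets are contained in shifts of each other. Hence $\tau$ and $a$ depend only on the isomorphism class of $M$, and they do not change if we give the generators different degrees. By Yoneda's lemma, two systems have isomorphic modules if their solutions in $V$ are in bijection, naturally in $V$. We then call the systems \emph{equivalent}. If $\tau=0$, then $a\le n$, so we only consider $\tau\geq1$. If $\tau=m$, then $a=\dim_KM$, which for $K=\CC(x_1,\dots,x_m)$ is the holonomic rank \cite[Section~1.4]{SST}.

We recall some terms from \cite{EM}, where they are traced to work of Kahle and Miller. A binomial ideal $I$ is \emph{cellular} if, modulo $I$, the variables that are not nilpotent are nonzerodivisors. Let $A$ be the polynomial ring in the nonzerodivisor variables. If $\mu\notin I$ is a monomial in the nilpotent variables, then $(I:\mu)\cap A$ is a lattice ideal, and $\mu$ is a \emph{witness} for its lattice. The lattice is \emph{embedded} if its rank exceeds that of the lattice of $I\cap A$. By \cite[Section~4]{EM}, adding the witnesses of embedded lattices to $I$ gives its \emph{hull}, the intersection of its minimal primary components.

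\begin{example}\label{ex:model}
Let $I=\langle p-qt^d,\ p^d-q^d,\ q^{d+1}\rangle\subset\CC[p,q,t]$. Then
\[
\CC[p,q,t]/I=\bigoplus_{i<d}q^i\,\CC[t]\ \oplus\ q^d\,\CC[t]/\langle t^{d^2}-1\rangle ,
\]
so $I$ is cellular with $A=\CC[t]$. The first generator joins $q^d,pq^{d-1},\dots,p^d$ in a path with $d$ edges, each contributing a factor $t^d$. The second generator closes the path. These monomials therefore witness the embedded lattice $d^2\mathbb Z$, and the hull is $I+\langle p,q\rangle^d$.

Now read $p,q,t$ as $\partial_\xi,\partial_\eta,\partial_y$. The solutions $\varphi$ are polynomials of degree at most $d$ in $\xi,\eta$. Each homogeneous part of degree less than $d$ comes from the hull, and involves an arbitrary function of $y$. The part of degree $d$ comes from the witnesses, and is governed by $\partial_y^{d^2}u=u$. The first order equation $(\xi\partial_\xi+\eta\partial_\eta)\varphi=d\varphi$ keeps only this last part. It also lets us set $\eta=1$. So the order has been squared at the cost of one variable, and no unwanted solutions remain.
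\end{example}

The example is only a guide, and the proofs below do not depend on it. They give the following answer to Kolchin's problem.

\begin{theorem}\label{thm:main}
Let $1\le\tau\le m$, and let $e_1,\dots,e_n$ be positive integers with sum $e$. The largest typical dimension $a_{\max}$ of a linear system over $\CC(x_1,\dots,x_m)$ of codimension $\tau$ and orders at most $(e_1,\dots,e_n)$ satisfies
\[
\max\big\{1,\lfloor e/4^{\tau+1}\rfloor\big\}^{2^{\tau-1}}\ \le\ a_{\max}\ \le\ (2e)^{2^{\tau-1}}.
\]
\end{theorem}

\begin{proof}
The two inequalities are Theorems~\ref{thm:lower} and~\ref{thm:upper}.
\end{proof}

\begin{remark}
Three ideas are borrowed. That Euler equations select some primary components of a binomial ideal and ignore others is a principle of Dickenstein, Matusevich and Miller \cite{DMM}. Repeated squaring by nested binomial relations goes back to \cite{MM}. The upper bound adapts Dub\'e's method \cite{D} of decomposing both an ideal and its complement into cones, which Aschenbrenner and Leykin \cite{AL} used to bound noncommutative Gr\"obner bases. We read the typical dimension directly from the cones, instead of passing through a Gr\"obner basis bound.
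\end{remark}

\section{Paths of two-term relations}\label{sec:paths}

We first isolate the path of Example~\ref{ex:model}. Its vertices become the coefficients of a polynomial in one variable.

\begin{lemma}\label{lem:taylor}
Let $W$ be a complex vector space with endomorphisms $x,\partial$ such that $\partial x-x\partial=1$. The sum $\sum_{i\ge0}x^i\ker\partial$ is direct, and every $f\in\ker\partial^q$ is uniquely of the form $\sum_{i<q}x^if_i$ with $f_i\in\ker\partial$. Moreover,
\begin{equation}\label{eq:taylor}
f_i=\frac1{i!}\sum_{j<q-i}\frac{(-x)^j}{j!}\,\partial^{i+j}f .
\end{equation}
\end{lemma}

\begin{proof}
For $c\in\ker\partial$ we have $\partial(x^ic)=ix^{i-1}c$. Applying $\partial^k$ to a relation $\sum_{i\le k}x^if_i=0$ gives $f_k=0$, which proves directness and uniqueness. Existence follows by induction on $q$, because $\partial^{q-1}$ kills $f-x^{q-1}\partial^{q-1}f/(q-1)!$. It suffices to check \eqref{eq:taylor} for $f=x^kc$ with $k<q$. The right side is then zero if $k<i$, and is $\binom ki\sum_j(-1)^j\binom{k-i}{j}x^{k-i}c$ otherwise. This equals $c$ for $k=i$ and zero for $k>i$.
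\end{proof}

\begin{lemma}\label{lem:path}
In the setting of Lemma~\ref{lem:taylor}, let $T$ be an endomorphism of $W$ commuting with $x$ and $\partial$. Let $q\ge1$ and $u,v\in\ker\partial$. There is an $f\in W$ with
\[
\partial^qf=0,\qquad f-xTf=u-x^qv
\]
if and only if $v=T^qu$, and in that case $f$ is unique.
\end{lemma}

\begin{proof}
The first equation says that $f=\sum_{i<q}x^if_i$ with $f_i\in\ker\partial$. Since $T$ preserves $\ker\partial$, we may compare coefficients in the second equation. It becomes
\[
f_0=u,\quad f_1=Tf_0,\quad\dots,\quad f_{q-1}=Tf_{q-2},\quad v=Tf_{q-1}.
\]
Composing these relations gives the claim.
\end{proof}

Until the end of Section~\ref{sec:lower}, $K$ is a field of complex rational functions with its partial derivatives. Fix $d\ge1$ and put $d_k=d^{2^k}$. For an $R$-module $V$, let
\[
V_k=\{u\in V\mid\partial_1u=\dots=\partial_ku=0\},\qquad V_0=V.
\]
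This space is stable under $x_l$ and $\partial_l$ for $l>k$.

\begin{definition}\label{def:G}
For $0\le k<l\le m$ we define a system $G_k(u,v;l)$ in $u$, $v$ and some auxiliary unknowns. The system $G_0(u,v;l)$ is the single equation $v=\partial_l^du$, which we call a \emph{long} equation. For $k\ge1$, the system $G_k(u,v;l)$ has two new unknowns $f,g$, and consists of
\begin{gather*}
\partial_if=\partial_ig=0\quad(i<k),\qquad G_{k-1}(f,0;k),\qquad G_{k-1}(f,g;l),\\
f-x_kg=u-x_k^{d_{k-1}}v .
\end{gather*}
The two copies of $G_{k-1}$ use disjoint sets of auxiliary unknowns.
\end{definition}

By induction, $G_k$ has $2^{k+1}-2$ auxiliary unknowns and $2^k$ long equations. Its other equations have order at most one.

\begin{proposition}\label{prop:G}
Let $u,v\in V_k$. The system $G_k(u,v;l)$ can be solved in $V$ for its auxiliary unknowns if and only if $v=\partial_l^{d_k}u$. The solution is then unique.
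\end{proposition}

\begin{proof}
The case $k=0$ is trivial. Let $k\ge1$ and $q=d_{k-1}$. The first equations say that $f,g\in V_{k-1}$. By induction, the two copies of $G_{k-1}$ are then solvable exactly when $\partial_k^qf=0$ and $g=\partial_l^qf$, and their solutions are unique. Apply Lemma~\ref{lem:path} with $W=V_{k-1}$, $x=x_k$, $\partial=\partial_k$ and $T=\partial_l^q$. Here $\ker\partial=V_k$, and $T$ commutes with $x_k$ because $l>k$. The condition obtained is $v=\partial_l^{q^2}u$, and $q^2=d_k$.
\end{proof}

\section{Systems of large typical dimension}\label{sec:lower}

We close the path by setting $v=u$, and then adjust the number of unknowns.

\begin{proposition}\label{prop:S}
Let $1\le\tau\le m$, and let $S$ be the system
\[
\partial_1u=\dots=\partial_{\tau-1}u=0,\qquad G_{\tau-1}(u,u;\tau).
\]
It has $2^\tau-1$ unknowns, order $d$, codimension $\tau$, and typical dimension $d^{2^{\tau-1}}$.
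\end{proposition}

\begin{proof}
By Proposition~\ref{prop:G}, forgetting the auxiliary unknowns is an equivalence between $S$ and the system given by the ideal
\[
J=\langle\partial_1,\dots,\partial_{\tau-1},\ \partial_\tau^{d_{\tau-1}}-1\rangle\subset\CC[\partial_1,\dots,\partial_m].
\]
The module $R/RJ=K\otimes_\CC\CC[\partial]/J$ has a $K$-basis consisting of the products of $\partial_\tau^i$, for $i<d_{\tau-1}$, with the monomials in $\partial_{\tau+1},\dots,\partial_m$. Counting those of order at most $s$ gives the result.
\end{proof}

\begin{example}
Let $m=\tau=3$. After substituting for two of its unknowns, $S$ reads
\begin{gather*}
\partial_1u=\partial_2u=\partial_1f=\partial_1g=0,\qquad f-x_2g=(1-x_2^{d^2})u,\\
\partial_1^d\varphi=0,\quad\varphi-x_1\partial_2^d\varphi=f,\qquad
\partial_1^d\psi=0,\quad\psi-x_1\partial_3^d\psi=f-x_1^dg .
\end{gather*}
The second line forces $\partial_2^{d^2}f=0$ and $g=\partial_3^{d^2}f$. The first line then forces $\partial_3^{d^4}u=u$. So this system of order $d$ in three variables has holonomic rank $d^4$.
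\end{example}

\begin{lemma}\label{lem:one}
The system $S$ is equivalent to a system with polynomial coefficients in one unknown, of order at most $2^\tau d$.
\end{lemma}

\begin{proof}
We may assume that $\tau\ge2$. Put $\nu=2^\tau-1$ and call the unknowns $u_0,\dots,u_{\nu-1}$. In any solution they are all killed by $\partial_1^d$. Indeed, the pairs $f,g$ introduced by copies of $G_1$ satisfy $\partial_1^df=0$ and $g=\partial_l^df$, and all other unknowns lie in $V_1$.

By Lemma~\ref{lem:taylor}, the map $(u_j)\mapsto U=\sum_jx_1^{jd}u_j$ is a bijection from $(\ker\partial_1^d)^\nu$ to $\ker\partial_1^{\nu d}$. By \eqref{eq:taylor}, its inverse is $u_j=\pi_jU$, for operators $\pi_j$ of order less than $\nu d$ that have polynomial coefficients and do not depend on $V$. Substitute $\pi_jU$ for $u_j$ in $S$, and add the equation $\partial_1^{\nu d}U=0$. The resulting system is equivalent to $S$ and has order at most $(\nu+1)d$.
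\end{proof}

\begin{theorem}\label{thm:lower}
Let $1\le\tau\le m$, let $e_1,\dots,e_n$ be positive integers with sum $e$, and put $d=\max\{1,\lfloor e/4^{\tau+1}\rfloor\}$. There is a linear system with polynomial coefficients and orders at most $(e_1,\dots,e_n)$ that has codimension $\tau$ and typical dimension $d^{2^{\tau-1}}$.
\end{theorem}

\begin{proof}
Throughout, unknowns that we do not use are set equal to zero. If $d=1$, take $\partial_1u=\dots=\partial_\tau u=0$. So assume that $e\ge4^{\tau+1}d$. If some $e_j\ge2^\tau d$, apply Lemma~\ref{lem:one} and Proposition~\ref{prop:S}.

Otherwise, go through the unknowns in turn, closing a group as soon as its orders add up to at least $d$. Each closed group has total less than $(2^\tau+1)d$, and so does the remainder. Since $3\cdot2^{\tau-1}(2^\tau+1)<4^{\tau+1}$, there are at least $3\cdot2^{\tau-1}-1$ closed groups. This gives one group for each of the $2^\tau-1$ unknowns of $S$, and one for each of its $2^{\tau-1}$ long equations.

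Represent each unknown of $S$ by a member of its group. For a long equation $v=\partial_l^du$ with group $w_1,\dots,w_k$, write $d=i_1+\dots+i_k$, where $i_j\geq 0$ does not exceed the order allowed for $w_j$. Replace the equation by
\[
w_1=u,\quad w_2=\partial_l^{i_1}w_1,\quad\dots,\quad v=\partial_l^{i_k}w_k .
\]
The new system is equivalent to $S$. The unknowns of $S$ occur in it with order at most one, so it has the required orders.
\end{proof}

Lemma~\ref{lem:one} loses a factor $2^\tau$ in the order, because $G_k$ calls $G_{k-1}$ twice. An extra variable at each level merges the two calls.

\begin{theorem}\label{thm:second}
For every $r\ge1$ there is a linear system of order two in one unknown function of $10r+5$ variables, with polynomial coefficients and holonomic rank $2^{2^r}$.
\end{theorem}

\begin{proof}
Take $d=2$, and start with the variables $x_1,z_1,\dots,x_r,z_r,y$. In this proof, $V_k$ denotes the common kernel of $\partial_{x_i}$ and $\partial_{z_i}$ for $i\le k$. Put $\theta_k=z_k\partial_{z_k}$ and
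\[
L_r=\partial_y,\qquad L_{k-1}=(1-\theta_k)\partial_{x_k}+\theta_kL_k .
\]
The operator $L_k$ involves only $y$ and the variables of index greater than $k$. Therefore, if $\partial_{z_k}$ kills $\varphi$ and $\psi$,
\begin{equation}\label{eq:merge}
L_{k-1}^q(\varphi+z_k\psi)=\partial_{x_k}^q\varphi+z_kL_k^q\psi .
\end{equation}
Introduce unknowns $u_k,v_k$ for $0\le k\le r$, and $f_k,g_k$ for $1\le k\le r$. Impose the first order conditions $u_k,v_k\in V_k$ and $f_k,g_k\in W_k:=V_{k-1}\cap\ker\partial_{z_k}$. Impose also $v_0=L_0^2u_0$ and, for $1\le k\le r$,
\[
u_{k-1}=(1+z_k)f_k,\qquad v_{k-1}=z_kg_k,\qquad f_k-x_kg_k=u_k-x_k^{d_{k-1}}v_k .
\]

We claim that, given $u_k,v_k\in V_k$, the equations up to level $k$ are solvable exactly when $v_k=L_k^{d_k}u_k$, and then uniquely. This holds for $k=0$. For $k\geq1$ and $q=d_{k-1}$, formula \eqref{eq:merge} turns the condition $v_{k-1}=L_{k-1}^qu_{k-1}$ into the pair $\partial_{x_k}^qf_k=0$, $g_k=L_k^qf_k$. Lemma~\ref{lem:path}, with $W=W_k$ and $T=L_k^q$, completes the induction. After we add the equation $v_r=u_r$, the system is equivalent to $u_r\in V_r$, $\partial_y^{d_r}u_r=u_r$.

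Only $v_0=L_0^2u_0$ has order greater than one. For any $w$, the first order equations
\[
w_r=\partial_yw,\qquad w_k'=\partial_{x_k}w,\qquad w_{k-1}=(1-\theta_k)w_k'+\theta_kw_k\quad(1\le k\le r)
\]
determine $2r+1$ new unknowns, with $w_0=L_0w$. Using this twice, we obtain an equivalent first order system in $8r+4$ unknowns $\phi_j$.

Finally, take $8r+4$ new variables $t_j$ and one unknown $U$. The equations $\partial_{t_i}\partial_{t_j}U=0$ and $\sum_jt_j\partial_{t_j}U=U$ say that $U=\sum_jt_j\phi_j$, where the elements $\phi_j=\partial_{t_j}U$ are killed by every $\partial_{t_i}$. Add to them the first order system, with $\partial_{t_j}U$ in place of $\phi_j$. The result has order two and $10r+5$ variables. It is equivalent to the system saying that $u_r$ depends only on $y$ and that $\partial_y^{d_r}u_r=u_r$. Its rank is thus $d_r=2^{2^r}$.
\end{proof}

\section{An upper bound for the typical dimension}\label{sec:upper}

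In this section $K$ is an arbitrary differential field. Let $Z$ be a finite set. A \emph{cone} in $\NN^Z$ is a set $v+\NN^Y$ with $Y\subseteq Z$. Its \emph{height} is $|v|=\sum_iv_i$, its \emph{dimension} is $|Y|$, and its \emph{codimension} is $|Z|-|Y|$. A \emph{downset} is a subset of $\NN^Z$ that is closed under decreasing coordinates. The next lemma is due to Dub\'e \cite{D}; we include a proof.

\begin{lemma}\label{lem:cones}
Every downset $Q\subseteq\NN^Z$ has a finite partition into cones with the following property: for each cone of height $h>0$, the partition contains a cone of height $h-1$ and at least the same dimension.
\end{lemma}

\begin{proof}
We use induction on $|Z|$ and, for fixed $Z$, on $Q$. Descending chains of downsets terminate by Dickson's lemma. The empty set needs no cones, and $\NN^Z$ needs one.

Otherwise, choose $Y$ of largest size with $\NN^Y\subseteq Q$, and a minimal element $w$ of $\NN^Z\smallsetminus Q$. There is an $i\notin Y$ with $w_i>0$. Let $\epsilon_i$ be the $i$th unit vector, and write $Q=Q'\sqcup(\epsilon_i+Q'')$, where
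\[
Q'=\{v\in Q\mid v_i=0\},\qquad Q''=\{v\in\NN^Z\mid v+\epsilon_i\in Q\}.
\]
The downset $Q'$ uses fewer coordinates, and $Q''\subsetneq Q$ because $w-\epsilon_i\notin Q''$. Partition both by induction.

The property needs checking only for the cone $\epsilon_i+\NN^{Y''}$ coming from the cone of height zero in $Q''$, if there is one. Since $Q''\subseteq Q$, we have $|Y''|\le|Y|$. Since $\NN^Y\subseteq Q'$, some cone of $Q'$ has dimension at least $|Y|$. By the property for $Q'$, so does its cone of height zero.
\end{proof}

We always partition $\NN^Z$ as a single cone. No other downset contains a cone of codimension zero.

\begin{theorem}\label{thm:upper}
Let $e_1,\dots,e_n$ be positive integers with sum $e$. A linear system of codimension $\tau\ge1$ and orders at most $(e_1,\dots,e_n)$ has typical dimension $a\le(2e)^{2^{\tau-1}}$.
\end{theorem}

\begin{proof}
Let $g_1,\dots,g_r$ be the system, $N=\sum_kRg_k$, and $\delta=\max_je_j$. Let $\varepsilon_1,\dots,\varepsilon_n$ be the basis of $R^n$, and give the derivative $\partial^\alpha\varepsilon_j$ the \emph{weight} $|\alpha|+\delta-e_j$. Let $F_s$ be the $K$-span of the derivatives of weight at most $s$, so that $g_k\in F_\delta$. The spaces $N_s=\sum_kR_{s-\delta}\,g_k$ satisfy
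\begin{equation}\label{eq:filtration}
N_s\subseteq F_s,\qquad N_s+\partial_iN_s\subseteq N_{s+1},\qquad\textstyle\bigcup_sN_s=N .
\end{equation}
Order the derivatives by weight, then by $j$, then lexicographically by $\alpha$. The \emph{leader} of a nonzero element is the largest derivative occurring in it. Applying $\partial_i$ to an element multiplies its leader by $\partial_i$. Leaders of operators are defined in the same way, using their order as the weight.

\smallskip
\emph{Step 1: two families of downsets.} For $Q\subseteq\NN^{m+1}$, put $H(Q)=\sum_{v\in Q}z^{|v|}$. For $1\le j\le n$, let
\[
Q_j=\{(\alpha,h)\in\NN^m\times\NN\mid\partial^\alpha\varepsilon_j\text{ is not the leader of an element of }N_{|\alpha|+h+\delta-e_j}\}.
\]
By \eqref{eq:filtration} this is a downset, and $\sum_s\dim_K(F_s/N_s)z^s=\sum_jz^{\delta-e_j}H(Q_j)$.

For $1\le k\le r$, let $J_{k,s}=\{\lambda\in R_s\mid\lambda g_k\in\sum_{i<k}R_sg_i\}$. These are $K$-subspaces with $J_{k,s}+\partial_iJ_{k,s}\subseteq J_{k,s+1}$. Hence
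\[
P_k=\{(\alpha,h)\in\NN^m\times\NN\mid\partial^\alpha\text{ is not the leader of an element of }J_{k,|\alpha|+h}\}
\]
is a downset. Adding the $g_k$ one at a time gives $\dim_KN_{s+\delta}=\sum_k\dim_K(R_s/J_{k,s})$, so $\sum_s\dim_K(N_s)z^s=z^\delta\sum_kH(P_k)$. The sum of the two series is
\begin{equation}\label{eq:series}
\sum_jz^{\delta-e_j}H(Q_j)+z^\delta\sum_kH(P_k)=\frac{\sum_jz^{\delta-e_j}}{(1-z)^{m+1}} .
\end{equation}
Partition every $Q_j$ and $P_k$ as in Lemma~\ref{lem:cones}. Let $c_l$ be the total number of cones of codimension $l$ in these partitions.

\smallskip
\emph{Step 2: $a\le c_\tau$.} Call a derivative \emph{standard} if it is not the leader of an element of $N$. The standard derivatives of weight at most $s$ form a basis of the image of $F_s$ in $R^n/N$. By \eqref{eq:filtration}, $\partial^\alpha\varepsilon_j$ is standard if and only if $(\alpha,h)\in Q_j$ for infinitely many $h$.

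Call a cone of $Q_j$ \emph{vertical} if the last coordinate is one of its directions. The partition is finite, so the $\alpha$ with $\partial^\alpha\varepsilon_j$ standard form the union of the projections to $\NN^m$ of the vertical cones of $Q_j$. This union is disjoint, because two vertical cones whose projections meet must themselves meet. A vertical cone of codimension $l$ projects onto a cone of dimension $m-l$, which contains $(1+o(1))\,s^{m-l}/(m-l)!$ points of weight at most $s$. So $\tau$ is the least codimension of a vertical cone, and $a$ is the number of vertical cones of that codimension.

\smallskip
\emph{Step 3: a recursion for $c_l$.} Let $\deg C$ be the height of the cone $C$, increased by $\delta-e_j$ if $C$ is a cone of $Q_j$, and by $\delta$ if it is a cone of some $P_k$. Multiplying \eqref{eq:series} by $(1-z)^{m+1}$ gives
\[
\sum_Cz^{\deg C}(1-z)^{\codim C}=\sum_jz^{\delta-e_j}.
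\]
Setting $z=1$ shows that $c_0=n$. Let $\Lambda=\{j\mid Q_j\ne\NN^{m+1}\}$. Then exactly $|\Lambda|$ of the $P_k$ equal $\NN^{m+1}$, and
\[
\sum_{\codim C\ge1}z^{\deg C}(1-z)^{\codim C}=\sum_{j\in\Lambda}\big(z^{\delta-e_j}-z^\delta\big).
\]
Substitute $z=1-w$ and compare the coefficients of $w^l$, for $l\ge1$:
\begin{equation}\label{eq:recursion}
c_l=(-1)^{l+1}\gamma_l+\sum_{k=1}^{l-1}(-1)^{k+1}\sum_{\codim C=l-k}\binom{\deg C}{k}.
\end{equation}
Here $\gamma_l=\sum_{j\in\Lambda}\big[\binom\delta l-\binom{\delta-e_j}l\big]$, so that $0\le\gamma_l\le e\binom{\delta-1}{l-1}\le e^l/(l-1)!$.

List the cones of positive codimension by increasing codimension, breaking ties by increasing height. By Lemma~\ref{lem:cones}, a cone of height $h$ is preceded by at least $h$ cones from its own partition. So the degrees along the list are at most $\delta,\delta+1,\delta+2,\dots$. With $b_i=\delta+c_1+\dots+c_i$, it follows that
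\begin{equation}\label{eq:hockey}
\sum_{\codim C=i}\binom{\deg C}k\le\sum_{s<b_i}\binom sk=\binom{b_i}{k+1}\qquad(i\ge1).
\end{equation}

\smallskip
\emph{Step 4: solving the recursion.} Put $B_l=(2e)^{2^{l-1}}$. We prove that $b_l\le B_l$ by induction on $l$. First, $b_1=\delta+\gamma_1\le2e$. For $l\ge2$, drop the nonpositive terms of \eqref{eq:recursion} and use \eqref{eq:hockey}. The term $\gamma_l$ remains only for odd $l\ge3$, and then $\gamma_l\le e^l/2\le B_l/16$. Therefore
\[
b_l\le b_{l-1}+\binom{b_{l-1}}2+\sum_{\substack{3\le k<l\\k\text{ odd}}}\binom{b_{l-k}}{k+1}+\frac{B_l}{16}.
\]
Since $B_{l-1}\ge2$, the first two terms add up to at most $(B_{l-1}^2+B_{l-1})/2\le\frac34B_l$. Since $k+1\le2^k$, we have $\binom{b_{l-k}}{k+1}\le B_l/(k+1)!$, and $\frac1{4!}+\frac1{6!}+\dots<\frac1{20}$. As $\frac34+\frac1{20}+\frac1{16}<1$, the induction is complete. By Step~2, $a\le c_\tau\le B_\tau$.
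\end{proof}

\section{Implications for nonlinear systems}\label{sec:nonlinear}

Kolchin also posed his problem for nonlinear equations. Let $K$ have characteristic zero. Let $\Sigma\subset K\{y_1,\dots,y_n\}$ consist of differential polynomials of order at most $e_j\geq1$ in $y_j$, and let $\mathfrak p$ be a minimal prime of the differential ideal $[\Sigma]$. The Kolchin polynomial of $\mathfrak p$ gives, for large $s$, the transcendence degree over $K$ of the derivatives of order at most $s$ modulo $\mathfrak p$. Codimension and typical dimension are defined from it as before.

\begin{corollary}\label{cor:reduced}
Suppose that $[\Sigma]$ and $\mathfrak p$ agree after localization at $\mathfrak p$. If $\mathfrak p$ has codimension $\tau\ge1$, its typical dimension is at most $(2e)^{2^{\tau-1}}$. The exponent cannot be lowered.
\end{corollary}

\begin{proof}
We linearize, following Johnson \cite{J}. Let $L$ be the fraction field of $K\{y\}/\mathfrak p$. By the conormal sequence and the hypothesis, $\Omega_{L/K}$ is the quotient of the free $L[\partial_1,\dots,\partial_m]$-module on $dy_1,\dots,dy_n$ by the $L$-span of the elements $d(\partial^\alpha f)=\partial^\alpha df$, for $f\in\Sigma$. So it is the module of a linear system over $L$ with orders at most $(e_1,\dots,e_n)$. In characteristic zero, the transcendence degree of a family equals the dimension of the span of its differentials. Hence the two Kolchin polynomials agree, and Theorem~\ref{thm:upper} applies. A homogeneous linear system generates a prime differential ideal, so Theorem~\ref{thm:lower} gives the last assertion.
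\end{proof}

Our argument does not cover components along which $[\Sigma]$ is nonreduced. For those, we do not know whether the bound of \cite{L} can be replaced by that of Corollary~\ref{cor:reduced}.

We end with systems that have finitely many solutions. Freitag and Le\'on S\'anchez \cite{FL} gave an effective upper bound for their number. Fix $m$, $n$ and the degree of the equations. If B\'ezout's theorem on the space of jets of order $d$ gave the right count, there would be $2^{O(d^m)}$ solutions. This fails for every $m\ge3$.

\begin{corollary}
For all $m,d\ge1$ there is a system of order $d$ in $2^{m+1}-2$ unknowns, consisting of linear equations and one quadratic equation, that has exactly $2^{d^{2^{m-1}}}$ solutions in every differential field extension of $\CC(x_1,\dots,x_m)$.
\end{corollary}

\begin{proof}
Let $q=d_{m-1}$. For $j=1,2$, impose $\partial_iu_j=0$ for $i<m$, together with $G_{m-1}(u_j,0;m)$. By Proposition~\ref{prop:G} and Lemma~\ref{lem:taylor}, this says that $u_j$ is a polynomial in $x_m$ of degree less than $q$ over the field of constants. It also determines the auxiliary unknowns. Add the equation
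\[
(1+x_mu_1)(1+x_mu_2)=1-x_m^q .
\]
The solutions correspond to the ordered factorizations of $1-x_m^q$ into two polynomials with constant term $1$. There is one for each subset of the $q$th roots of unity.
\end{proof}

\end{document}
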